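\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\md}{\mathrm{d}}
\newcommand{\I}{{\mathbf 1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\BV}{{\mathbb Var}}
\DeclareMathOperator{\BC}{{\mathbb Cov}}
\numberwithin{equation}{section}

\begin{document}

\title{Infinitely many local transports:\\ hyperuniformity of random organization\\ with a conserved centre of mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
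\maketitle

\begin{abstract}
\noindent
A finite number of random organization steps leaves the asymptotic variance of a Poisson process unchanged. We show that infinitely many steps can change it, and we compute the new value. In our model on $\Z^d$, only particles that share a site can move, they jump to neighbouring sites, and their moves are paid from a local budget. At every density above close packing, provided the budget grows slowly enough, all limits of the time-averaged laws are active steady states. For $d\le4$ their asymptotic variance is proportional to the mean square of the total displacement at a site. They are therefore hyperuniform exactly when the moves conserve the centre of mass. In that case the number variance has surface order for $d\le3$, and in the plane the hyperuniformity exponent equals two, as Hexner and Levine predicted. The proof rests on a convex Lyapunov function and needs no mixing assumption. We also prove surface-order variance for a memoryless continuum model in every dimension $d\ge2$. The finite-range model without a budget remains open.
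\end{abstract}

{
\hypersetup{hidelinks}
\tableofcontents
}

\section{Introduction}\label{sec:intro}

The large-scale density fluctuations of a stationary point process $\Phi$ on $\R^d$ are measured by its {\em asymptotic variance}
\begin{align}\label{e:asvar}
\sigma^2_\Phi:=\lim_{r\to\infty}\lambda_d(B_r)^{-1}\BV[\Phi(B_r)].
\end{align}
Here $\lambda_d$ is Lebesgue measure and $B_r$ is the centred ball of radius $r$. The process is {\em hyperuniform} if $\sigma_\Phi^2=0$. It is of {\em class I} if $\BV[\Phi(B_r)]=O(r^{d-1})$; see \cite{TS03,Torquato18}. This is the smallest possible order of growth \cite{Beck87}.

One reason for the interest in hyperuniformity is that it seems to arise spontaneously from local rules. The standard example is {\em random organization} \cite{Corte08}, in which overlapping particles receive random kicks and isolated particles stay where they are. Its lattice analogue is the stochastic sandpile of Manna \cite{Manna91}. Simulations indicate hyperuniformity at the transition between the absorbing and the active phase \cite{HL15}. Hexner and Levine \cite{HL17} found that the active phase itself becomes hyperuniform, with a structure factor of order $\|k\|^2$, if the kicks conserve the centre of mass. They explained this by a linear Langevin equation.

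Klatt, Last, Lotz and Yogeshwaran \cite[Section 7]{KLLY25} proved that nothing of this kind happens in finite time. Starting from a Poisson process, any finite number of steps of random organization, or of Lloyd's algorithm, preserves \eqref{e:asvar}. They left open what happens after infinitely many steps. Few rigorous results address this limit. Hyperuniformity is known for the facilitated exclusion process on the line \cite{GLS24} and for activated random walk on the complete graph \cite{JKM26}. There are also exact calculations for linear models with continuous masses and no threshold \cite{HMP25}. The constructions of hyperuniform processes in \cite{KLLY25,LK26} use fair partitions or a hyperuniform input rather than a local dynamics. We know of no earlier proof that a finite-range particle system with an activity threshold organizes itself into a hyperuniform state in dimension $d\ge2$.

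The purpose of this paper is to give such a proof for the following model. Each site of $\Z^d$ carries some particles and a {\em budget}. In each step, every particle adds an amount $\theta\in(0,1)$ to the budget of its site. The site then emits as many pairs of particles as it holds and can pay for, at a price of one unit per particle. Emitted particles jump to neighbouring sites according to a random symmetric rule, which has to distribute large numbers of particles evenly up to a bounded error. A solitary particle never moves, so every configuration with at most one particle per site is absorbing. For $\theta=1$ the budget would never bind, and we would have an ordinary stochastic sandpile with parallel updates.

Start from a Poisson configuration of density
\begin{align}\label{e:density}
\gamma>\frac1{1-\theta}.
\end{align}
Every density above the close packing density $1$ satisfies this for small $\theta$. At each finite time the asymptotic variance equals $\gamma$. Theorem \ref{t:limit} shows that the time-averaged laws are tight and that all their limit points are active steady states. For $d\le4$, Theorem \ref{t:main} shows that each of them has asymptotic variance
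\begin{align}\label{e:formula}
\sigma^2_\Phi=\theta^{-1}\,\BE\|m\|^2,
\end{align}
where $m$ is the sum of the jumps made from one site in one step. The initial fluctuations are thus forgotten, and the steady state is hyperuniform if and only if $m=0$ almost surely. If the two particles of each pair jump in opposite directions, then the steady state is of class I for $d\le3$. In the plane we also obtain the exact quadratic law at small wave vectors.

The proof compares the particle numbers $\eta_t$ with a linear evolution $\xi_t$ driven by the same noise. Their difference is the discrete Laplacian of a field $z_t$, which is a linear function of past budgets. If $z_t$ is bounded in $L^2$, then this difference does not affect \eqref{e:asvar} for $d\le4$. A second-order correction is used in the same way in \cite{LK26}, extending the first-order argument of \cite{DFHL24}. The main work is to bound the budget. Carrying unused moves forward is familiar from load balancing and rotor walks \cite{FGS12,CS06}, where the error is bounded by construction. Here the threshold can block a site for a long time, and it is no small perturbation: for $\gamma<2$, a fraction of at least $1-\gamma/2$ of the sites is blocked at every time. We control the budget by a convex Lyapunov function that works in the whole range \eqref{e:density}.

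Our second model needs no budget. It acts on point processes in $\R^d$, pairs the points greedily by distance, and gives opposite Gaussian kicks to the two points of each pair. Its interaction range is random and unbounded, like that of Lloyd's algorithm. Theorem \ref{t:cont} gives an exact recursion for its spectral measure. It follows that in every dimension $d\ge2$ all limit points are of class I.

These results answer the question about infinitely many steps for two variants of random organization. They do not cover the memoryless finite-range model $\theta=1$, the critical point, or Lloyd's algorithm. The budget is a real modification of the models in \cite{HL17}, and our proof uses it in an essential way.

Section \ref{sec:prelim} introduces the lattice model and its linear part. Section \ref{sec:steady} derives \eqref{e:formula} and its Fourier version. Section \ref{sec:limit} contains the bound on the budget and the passage to the limit. Section \ref{sec:cont} treats the continuum model and can be read directly after Subsection \ref{sub:spectral}.

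\section{Preliminaries}\label{sec:prelim}

The letters $c,C$ denote positive finite constants that may change from line to line. They may depend on the model and on the initial law, but not on time. We write $\|X\|_p$ for the norm in $L^p(\BP)$.

\subsection{Spectral measures}\label{sub:spectral}

A stationary, locally square-integrable point process $\Phi$ has a translation-bounded {\em Bartlett spectral measure} $\hat\beta_\Phi$. It satisfies
\begin{align}\label{e:bartlett}
\BV[\Phi(f)]=(2\pi)^{-d}\int|\hat f|^2\,\md\hat\beta_\Phi,\qquad
\hat f(k):=\int f(x)e^{-i\langle k,x\rangle}\,\md x,
\end{align}
for bounded $f$ with bounded support and for Schwartz functions $f$; see \cite[Section 2.2]{KLLY25}. We use the classical bound
\begin{align}\label{e:ball}
\big|\widehat{\I_{B_r}}(k)\big|^2\le Cr^{2d}(1+r\|k\|)^{-d-1}\le Cr^{d-1}\|k\|^{-d-1}.
\end{align}
In particular, $\Phi$ is of class I if $\int\|k\|^{-d-1}\hat\beta_\Phi(\md k)<\infty$. If $h$ is bounded and has a limit at the origin, then Plancherel's theorem and a rescaling give
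\begin{align}\label{e:approxid}
\lim_{r\to\infty}\frac{(2\pi)^{-d}}{\lambda_d(B_r)}\int\big|\widehat{\I_{B_r}}\big|^2h\,\md\lambda_d=\lim_{k\to0}h(k).
\end{align}

Let $X$ be a stationary square-integrable random field on $\Z^d$. For finitely supported $f$ put $X(f):=\sum_xf(x)X(x)$ and $\hat f(k):=\sum_xf(x)e^{-i\langle k,x\rangle}$. Then \eqref{e:bartlett} holds for $X$ with a finite measure $\hat\beta_X$ on $\T:=[-\pi,\pi)^d$. We have $\hat\beta_X(\{0\})=0$ if and only if the averages of $X$ over large cubes converge to $\BE X(0)$ in $L^2$.

To a stationary field $\eta$ with values in $\N_0$ we attach a stationary point process $\Phi[\eta]$ on $\R^d$. We place $\eta(x)$ independent uniform points in the cube $x+Q$, where $Q:=[0,1)^d$, and translate all points by one independent uniform vector $U\in Q$. Independent Poisson variables $\eta(x)$ give a Poisson process.

\begin{lemma}\label{l:embed}
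Let $\eta$ be square-integrable with mean $\gamma$, and put $\chi:=|\widehat{\I_Q}|^2$. With $\hat\beta_\eta$ extended periodically to $\R^d$,
\begin{align*}
\hat\beta_{\Phi[\eta]}=\gamma(1-\chi)\cdot\lambda_d+\chi\cdot\hat\beta_\eta .
\end{align*}
\end{lemma}
\begin{proof}
Let $f$ be bounded with bounded support, and put $g(y):=\int_Qf(y+u)\,\md u$. Given $(\eta,U)$, the variable $\Phi[\eta](f)$ has mean $\sum_x\eta(x)g(x+U)$. Its conditional variance has expectation $\gamma\int(f^2-g^2)\,\md\lambda_d$. Since $\sum_xg(x+U)=\int f\,\md\lambda_d$ is deterministic, the variance of the conditional mean is
\[
\sum_x\BC[\eta(0),\eta(x)]\int g(y)g(y+x)\,\md y=(2\pi)^{-d}\int_{\R^d}|\hat g|^2\,\md\hat\beta_\eta ,
\]
by Poisson summation. It remains to note that $|\hat g|^2=\chi|\hat f|^2$.
\end{proof}

\subsection{Random organization with a budget}\label{sub:model}

Fix a rational number $\theta\in(0,1)$ with denominator $q$. Rationality only serves to keep the state space of a site discrete. Let $\cE:=\{\pm e_1,\ldots,\pm e_d\}$. An {\em emission rule} specifies, for each $j\in\N_0$, the law $\Pi_j$ of a vector $(n_e)_{e\in\cE}$ of non-negative integers with sum $2j$. We make two assumptions.
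\begin{itemize}
\item[(A1)] Each $\Pi_j$ is invariant under signed permutations of the coordinates of $\Z^d$. In particular, $n_e$ has mean $j/d$.
\item[(A2)] There is a constant $K$ such that $|n_e-j/d|\le K$ holds $\Pi_j$-a.s.\ for all $j$ and $e$.
\end{itemize}
The rule is {\em reciprocal} if $n_e=n_{-e}$ holds $\Pi_j$-a.s.\ for all $j$ and $e$. This means that each emission conserves the centre of mass.

The state at time $t\in\N_0$ consists of particle numbers $\eta_t(x)\in\N_0$ and budgets $b_t(x)\in q^{-1}\N_0$, $x\in\Z^d$. The number of pairs emitted at a site is
\begin{align}\label{e:J}
J_t:=\min\big\{\lfloor\eta_t/2\rfloor,\ \lfloor(b_t+\theta\eta_t)/2\rfloor\big\}.
\end{align}
Given the past, the vectors $(n_{t,e}(x))_{e\in\cE}$, $x\in\Z^d$, are independent with laws $\Pi_{J_t(x)}$. The next state is
\begin{align}
\eta_{t+1}(x)&:=\eta_t(x)-2J_t(x)+\sum_{e\in\cE}n_{t,e}(x-e),\label{e:eta}\\
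b_{t+1}(x)&:=b_t(x)+\theta\eta_t(x)-2J_t(x).\label{e:b}
\end{align}
The initial state is always stationary under lattice translations. We generate the emissions from i.i.d.\ marks indexed by space and time, so that all fields below are jointly stationary in space. When the site is omitted from a scalar expression, it is the origin.

\begin{example}\label{ex:rules}\rm
Fix $K_0\in\N$. Let each of the first $\min\{j,K_0\}$ pairs choose a coordinate axis, independently and uniformly. Spread the remaining pairs evenly over the axes, giving the leftover pairs to distinct axes chosen uniformly at random. Send the two particles of each pair in opposite directions along its axis. This rule is reciprocal, and it is the lattice form of the kicks in \cite{HL17}. If instead the particles of the first $\min\{j,K_0\}$ pairs choose independent uniform directions, we get a non-reciprocal rule of Manna's type. Both rules satisfy (A1) and (A2).
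\end{example}

A {\em steady state} is a translation-invariant law of $(\eta,b)$ that is invariant under one step. We call it {\em regular} if $\BE[\eta^2+b^2]<\infty$ and $\hat\beta_\eta(\{0\})=0$. By \eqref{e:b}, a regular steady state of density $\gamma:=\BE\eta$ satisfies $2\,\BE J=\theta\gamma$. Hence it is active whenever $\gamma>0$.

\subsection{The linear part of the dynamics}\label{sub:linear}

Let $Af(x):=(2d)^{-1}\sum_{e\in\cE}f(x+e)$, and put $\Delta:=A-I$ and $P:=I+\theta\Delta$. The Fourier multiplier of $-\Delta$ is $\mu(k):=1-d^{-1}\sum_i\cos k_i\in[0,2]$, which is comparable to $\|k\|^2$ on $\T$. The multiplier $\hat P=1-\theta\mu$ of $P$ satisfies
\begin{align}\label{e:gap}
1-|\hat P|\ge\min\{\theta,1-\theta\}\,\mu .
\end{align}
Put $\tilde n_{t,e}:=n_{t,e}-J_t/d$ and $N_{t+1}(x):=\sum_e\tilde n_{t,e}(x-e)$. Then \eqref{e:eta} reads
\begin{align}\label{e:eta2}
\eta_{t+1}=\eta_t+\Delta(2J_t)+N_{t+1}.
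\end{align}
Since $\sum_e\tilde n_{t,e}=0$, we have
\begin{align}\label{e:Nf}
N_{t+1}(f)=\sum_x\sum_e\tilde n_{t,e}(x)\big(f(x+e)-f(x)\big).
\end{align}
Given the past, the terms indexed by $x$ are independent and centred. Therefore $N_{t+1}$ has the spectral density
\begin{align}\label{e:psi}
\psi_t(k):=\BE\Big|\sum_e\tilde n_{t,e}\,\big(e^{i\langle k,e\rangle}-1\big)\Big|^2 .
\end{align}
By (A2), $\psi_t\le C\mu$. For a reciprocal rule the imaginary part of the sum vanishes, and $\psi_t\le C\mu^2$.

Define real-valued fields $\xi_t$ and $z_t$ by
\begin{align}
\xi_0&:=\eta_0+\Delta b_0,&\xi_{t+1}&:=P\xi_t+N_{t+1},\label{e:xi}\\
z_0&:=-b_0,&z_{t+1}&:=z_t+2J_t-\theta\xi_t.\label{e:z}
\end{align}
If the initial state is square-integrable, then the orthogonality of martingale differences gives
\begin{align}\label{e:xispec}
\hat\beta_{\xi_t}=\hat P^{2t}\cdot\hat\beta_{\xi_0}+\sum_{s<t}\hat P^{2(t-1-s)}\psi_s\cdot\lambda_d .
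\end{align}

\begin{lemma}\label{l:decomp}
For all $t\in\N_0$,
\begin{align}\label{e:decomp}
\eta_t=\xi_t+\Delta z_t,\qquad z_t=-b_t+\sum_{s<t}(I-P)P^{t-1-s}b_s .
\end{align}
\end{lemma}
\begin{proof}
The first identity follows by induction from \eqref{e:eta2}, \eqref{e:xi} and \eqref{e:z}. Together with \eqref{e:b}, it gives $z_{t+1}=Pz_t+b_t-b_{t+1}$. Thus $w_t:=z_t+b_t$ satisfies $w_0=0$ and $w_{t+1}=Pw_t+(I-P)b_t$, which yields the second identity.
\end{proof}

\begin{lemma}\label{l:maxreg}
Let $X_0,\ldots,X_T$ be jointly stationary square-integrable fields, and put $Z_t:=-X_t+\sum_{s<t}(I-P)P^{t-1-s}X_s$. Then
\begin{align*}
\sum_{t=0}^T\|Z_t(0)\|_2^2\le\frac{4}{(1-\theta)^2}\sum_{t=0}^T\|X_t(0)\|_2^2 .
\end{align*}
\end{lemma}
\begin{proof}
Lattice translations act unitarily on the closed span of the variables $X_t(x)$. On this space $P$ is self-adjoint with spectrum in $[1-2\theta,1]$. By the spectral theorem it suffices to prove the bound when $P$ is replaced by a number $p$ in this interval. The map is then a convolution in time whose kernel has $\ell^1$-norm at most
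\[
1+\sum_{j\ge0}(1-p)|p|^j\le1+\frac1{1-\theta}\le\frac2{1-\theta}.
\]
Young's inequality completes the proof.
\end{proof}

\section{Asymptotic variance of steady states}\label{sec:steady}

In this section we fix a regular steady state and take it as the initial law. The existence of such states is proved in Section \ref{sec:limit}. We drop the time index where it does not matter, and write $m:=\sum_en_e\,e$ for the sum of the jumps made from the origin in one step.

\begin{theorem}\label{t:main}
Let $(\eta,b)$ be distributed according to a regular steady state, and let $\Phi:=\Phi[\eta]$.
\begin{enumerate}
\item[{\rm(i)}] If $d\le4$, then $\sigma^2_\Phi=\theta^{-1}\BE\|m\|^2$. In particular, $\Phi$ is hyperuniform if and only if $m=0$ almost surely.
\item[{\rm(ii)}] If $d\le3$ and the rule is reciprocal, then $\Phi$ is of class I.
\item[{\rm(iii)}] If $d=2$ and the rule is reciprocal, then
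\begin{align}\label{e:planar}
\lim_{\varepsilon\to0}\varepsilon^{-4}\hat\beta_\eta(B_\varepsilon)=\frac{\pi}{2\theta}\,\BE\big[(n_{e_1}-J/2)^2\big].
\end{align}
\end{enumerate}
\end{theorem}

We derive this from a Fourier version that holds in every dimension. Put
\begin{align*}
S(k):=\frac{\psi(k)}{1-\hat P(k)^2},\qquad k\in\T\setminus\{0\}.
\end{align*}
By \eqref{e:gap}, this function is bounded. For a reciprocal rule it is $O(\|k\|^2)$.

\begin{theorem}\label{t:fourier}
For a regular steady state and every bounded measurable function $h$ on $\T$,
\begin{align}\label{e:compare}
\bigg|\Big(\int|h|^2\,\md\hat\beta_\eta\Big)^{1/2}-\Big(\int_\T|h|^2S\,\md\lambda_d\Big)^{1/2}\bigg|
\le\frac2{1-\theta}\Big(\int|h|^2\mu^2\,\md\hat\beta_b\Big)^{1/2}.
\end{align}
\end{theorem}
\begin{proof}
Trigonometric polynomials are dense in $L^2(\T,\hat\beta_\eta+\hat\beta_b+\lambda_d)$. So we may assume that $h=\hat f$ for a finitely supported, possibly complex-valued, function $f$. By \eqref{e:decomp},
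\[
\eta_t(f)=\xi_t(f)+z_t(\Delta f).
\]
The last term is centred, because $\Delta f$ has sum zero. Apply Lemma \ref{l:maxreg} to the fields $X_t(x):=b_t\big((\Delta f)(\cdot-x)\big)$. Since the law of $b_t$ does not depend on $t$, we get
\[
\frac1T\sum_{t<T}\BV[z_t(\Delta f)]\le\frac{4(2\pi)^{-d}}{(1-\theta)^2}\int|\hat f|^2\mu^2\,\md\hat\beta_b .
\]
Neither $\eta_0$ nor $\Delta b_0$ has a spectral atom at the origin, and hence $\xi_0$ has none. Moreover $|\hat P(k)|<1$ for $k\ne0$. Therefore \eqref{e:xispec} shows that
\[
\lim_{t\to\infty}\BV[\xi_t(f)]=(2\pi)^{-d}\int_\T|\hat f|^2S\,\md\lambda_d .
\]
Finally, $\BV[\eta_t(f)]$ does not depend on $t$. Apply the triangle inequality for the seminorm $(T^{-1}\sum_{t<T}\BV[Y_t])^{1/2}$ and let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
(i) Expanding \eqref{e:psi} and using (A1), we find as $k\to0$ that
\[
\psi(k)=\BE\langle k,m\rangle^2+O(\|k\|^4)=d^{-1}\|k\|^2\,\BE\|m\|^2+O(\|k\|^4).
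\]
Also $1-\hat P(k)^2=\theta\|k\|^2/d+O(\|k\|^4)$. Hence $S(k)\to\theta^{-1}\BE\|m\|^2$.

We have $0\le1-\chi(k)\le\min\{1,C\|k\|^2\}$. By Lemma \ref{l:embed} and \eqref{e:ball},
\begin{align}\label{e:reduce}
\BV[\Phi(B_r)]=(2\pi)^{-d}\int_\T\big|\widehat{\I_{B_r}}\big|^2\chi\,\md\hat\beta_\eta+O(r^{d-1}).
\end{align}
Apply \eqref{e:compare} with $h=|\widehat{\I_{B_r}}|\sqrt\chi$. The term involving $S$ gives the asserted limit by \eqref{e:approxid}. For the error term, \eqref{e:ball} gives, for $k\in\T\setminus\{0\}$,
\[
r^{-d}|h(k)|^2\mu(k)^2\le C\|k\|^{4-d}\frac{(r\|k\|)^d}{(1+r\|k\|)^{d+1}} ,
\]
while the left side vanishes at $k=0$. For $d\le4$ the right side is bounded and tends pointwise to zero as $r\to\infty$. Since $\hat\beta_b$ is finite, dominated convergence proves (i).

(ii) Apply \eqref{e:compare} with $h(k)=\|k\|^{-(d+1)/2}\I\{\|k\|>\varepsilon\}$. The integral involving $S$ stays bounded as $\varepsilon\to0$, because $S(k)\le C\|k\|^2$. So does the right side, because $|h|^2\mu^2\le C\|k\|^{3-d}\le C$ on $\T$. As $\hat\beta_\eta(\{0\})=0$, it follows that $\int_\T\|k\|^{-d-1}\hat\beta_\eta(\md k)<\infty$. Now use \eqref{e:reduce} and \eqref{e:ball}.

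(iii) Here $\tilde n_{\pm e_1}=-\tilde n_{\pm e_2}=n_{e_1}-J/2$. Writing $v$ for the second moment of this variable, we have $\psi(k)=4v(\cos k_1-\cos k_2)^2$. Thus
\[
S(k)=\frac{2v}{\theta}\,\frac{(k_1^2-k_2^2)^2}{\|k\|^2}+O(\|k\|^4),\qquad
\int_{B_\varepsilon}S\,\md\lambda_2=\frac{\pi v}{2\theta}\,\varepsilon^4+O(\varepsilon^6).
\]
On the other hand,
\[
\int_{B_\varepsilon}\mu^2\,\md\hat\beta_b\le C\varepsilon^4\hat\beta_b(B_\varepsilon\setminus\{0\})=o(\varepsilon^4).
\]
The claim follows from \eqref{e:compare} with $h=\I_{B_\varepsilon}$.
\end{proof}

\begin{example}\rm
Consider the two rules of Example \ref{ex:rules} at a positive density, so that $\BP(J\ge1)>0$. For the reciprocal rule in the plane, the limit \eqref{e:planar} is strictly positive. The structure factor, averaged over $B_\varepsilon$, is then of exact order $\varepsilon^2$. For the rule of Manna's type and $d\le4$, we get $\sigma_\Phi^2=2\theta^{-1}\BE\min\{J,K_0\}>0$. The two models have the same threshold and the same mean activity. They differ only in the correlation between the jumps within a pair.
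\end{example}

\section{Infinitely many steps from an independent start}\label{sec:limit}

Throughout this section, $b_0=0$ and the variables $\eta_0(x)$ are i.i.d.\ with mean $\gamma$ and finite moments of all orders. Then $\xi_0=\eta_0$ and $z_0=0$. At each fixed time, all our fields are finite-range functions of i.i.d.\ variables and have finite moments of all orders. The dimension is arbitrary.

\begin{theorem}\label{t:limit}
\begin{enumerate}
\item[{\rm(i)}] For each $t\in\N_0$, the process $\Phi[\eta_t]$ has asymptotic variance $\BV[\eta_0(0)]$.
\item[{\rm(ii)}] Assume that $\gamma>1/(1-\theta)$. Then the laws
\[
\frac1T\sum_{t<T}\BP\big((\eta_t,b_t)\in\cdot\big),\qquad T\in\N,
\]
are tight in the product topology. Every limit point as $T\to\infty$ is a regular steady state of density $\gamma$, and hence satisfies Theorems \ref{t:main} and \ref{t:fourier}.
\end{enumerate}
\end{theorem}

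The key to (ii) is the following bound. We prove it in Subsection \ref{sub:budget}, after two lemmas.

\begin{proposition}\label{p:budget}
If $\gamma>1/(1-\theta)$, then $\sum_{t=0}^T\BE b_t^2\le CT$ for all $T\in\N$.
\end{proposition}

\subsection{Time averages of the linear part}

\begin{lemma}\label{l:moments}
Let $\Sigma_{t,n}:=\sum_{u=t}^{t+n-1}(\xi_u(0)-\gamma)$. For each $p\ge2$ there is a constant $C_p$ such that $\|\Sigma_{t,n}\|_p\le C_p\,n^{3/4}$ for all $t\in\N_0$ and $n\in\N$. In particular, $\sup_t\|\xi_t(0)\|_p<\infty$.
\end{lemma}
\begin{proof}
For $s\in\N_0$ let $h_s:=\sum_uP^{u-s}\I_{\{0\}}$, where the sum is over $u\in[t,t+n)$ with $u\ge s$. By \eqref{e:xi},
\[
\Sigma_{t,n}=(\eta_0-\gamma)(h_0)+\sum_{s\ge1}N_s(h_s).
\]
Insert \eqref{e:Nf} and order the finitely many terms first by time and then by site. They form a sequence of martingale differences. For such a sequence $(Y_i)$, Burkholder's inequality \cite{Burkholder73} and Minkowski's inequality give $\|\sum_iY_i\|_p^2\le C\sum_i\|Y_i\|_p^2$. By (A2) and Plancherel's theorem,
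\[
\|\Sigma_{t,n}\|_p^2\le C\int_\T\Big(|\hat h_0|^2+\mu\sum_{s\ge1}|\hat h_s|^2\Big)\,\md\lambda_d .
\]
Put $L:=\min\{n,(1-|\hat P|)^{-1}\}$. Then $|\hat h_s|\le L$ and $\sum_{s\ge1}|\hat h_s|\le n/(1-|\hat P|)$. By \eqref{e:gap}, the integrand is therefore at most $CnL$. Since $L\le\min\{n,Ck_1^{-2}\}$, the integral of $L$ is at most $C\sqrt n$.
\end{proof}

\subsection{A convex Lyapunov function}

Let $F(s):=|s|^3/3$, with derivative $\phi(s):=s|s|$. We need two elementary inequalities. First,
\begin{align}\label{e:phi}
\tfrac12(y-z)^2\le\phi(y)-\phi(z)\le(y-z)(|y|+|z|),\qquad y\ge z.
\end{align}
Second, there is a constant $c_0>0$ such that
\begin{align}\label{e:convex}
F(s+g)\ge F(s)+\phi(s)g+c_0\,g^2(|s|+|g|),\qquad s,g\in\R.
\end{align}
Indeed, the Taylor remainder is $2g^2\int_0^1(1-u)|s+ug|\,\md u$, and this integral is a norm of $(s,g)\in\R^2$.

Define
\begin{align*}
y_t:=z_t+\frac{b_t}{1-\theta},\qquad
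H_t:=(1-\theta)F(y_t)+\theta F(z_t),\qquad
\Lambda_t:=\phi(y_t)-\phi(z_t).
\end{align*}
Then $H_0=\Lambda_0=0$. By \eqref{e:phi},
\begin{align}\label{e:Lambda}
\Lambda_t\ge\tfrac12b_t^2,\qquad\text{and}\qquad\Lambda_t\le C(1+|z_t|)\quad\text{if }b_t<2 .
\end{align}
The definition of $y_t$ is chosen so that one step moves $y_t$ and $Az_t$ in opposite directions, keeping their weighted mean fixed. To see this, put
\[
g_t:=\eta_t-2J_t-(1-\theta)\xi_t .
\]
Substituting \eqref{e:b}, \eqref{e:z} and $\Delta z_t=\eta_t-\xi_t$, we obtain
\begin{align}\label{e:relax}
y_{t+1}=y_t+\frac{\theta}{1-\theta}\,g_t,\qquad z_{t+1}=Az_t-g_t .
\end{align}
This has the form of a relaxation scheme, a setting in which convex functionals like $H_t$ are a standard tool; compare \cite{Natalini96}.

The threshold enters through a single observation. If $J_t<\lfloor\eta_t/2\rfloor$, then the second term in \eqref{e:J} is the smaller one, and so $b_{t+1}<2$. Consequently,
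\begin{align}\label{e:busy}
b_{t+1}\ge2\quad\Longrightarrow\quad\eta_t-2J_t\le1\quad\Longrightarrow\quad g_t\le1-(1-\theta)\xi_t .
\end{align}

\begin{lemma}\label{l:lyap}
For all $T\in\N$,
\begin{align*}
\sum_{t<T}\BE\big[((1-\theta)\xi_t-1)\Lambda_{t+1}\big]\le C\sum_{t<T}\BE\big[(1+|\xi_t|)(1+|z_{t+1}|)\big].
\end{align*}
\end{lemma}
\begin{proof}
By \eqref{e:relax}, the convexity of $F$, and \eqref{e:convex},
\begin{align*}
(1-\theta)F(y_t)&\ge(1-\theta)F(y_{t+1})-\theta\phi(y_{t+1})g_t,\\
\theta F(Az_t)&\ge\theta F(z_{t+1})+\theta\phi(z_{t+1})g_t+\theta c_0\,g_t^2(|z_{t+1}|+|g_t|).
\end{align*}
Jensen's inequality and spatial stationarity give $\BE F(Az_t)\le\BE F(z_t)$. Adding the two lines, we get $\BE H_{t+1}\le\BE H_t+\theta\,\BE W_t$, where
\[
W_t:=g_t\Lambda_{t+1}-c_0\,g_t^2(|z_{t+1}|+|g_t|).
\]
Since $H_0=0$ and $H_T\ge0$, we have $\sum_{t<T}\BE W_t\ge0$. It therefore suffices to prove that
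\begin{align}\label{e:W}
W_t\le(1-(1-\theta)\xi_t)\Lambda_{t+1}+C(1+|\xi_t|)(1+|z_{t+1}|).
\end{align}
If $b_{t+1}\ge2$, this follows from \eqref{e:busy} and $\Lambda_{t+1}\ge0$. If $b_{t+1}<2$, then \eqref{e:Lambda} gives
\[
W_t\le\big(C|g_t|-c_0g_t^2\big)|z_{t+1}|+\big(C|g_t|-c_0|g_t|^3\big)\le C(1+|z_{t+1}|).
\]
In this case the first term on the right of \eqref{e:W} is at least $-C(1+|\xi_t|)(1+|z_{t+1}|)$, again by \eqref{e:Lambda}. So \eqref{e:W} holds with a larger constant.
\end{proof}

\subsection{The bound on the budget}\label{sub:budget}

The factor $(1-\theta)\xi_t-1$ in Lemma \ref{l:lyap} has the positive mean
\[
\kappa:=(1-\theta)\gamma-1 ,
\]
but it can be negative and it is correlated with $\Lambda_{t+1}$. We absorb its fluctuations into an auxiliary queue. This is the workload process of Loynes \cite{Loynes62}, run backwards in time.

\begin{proof}[Proof of Proposition \ref{p:budget}]
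Fix $T$. For $0\le t\le T$ put
\[
r_t:=\max_{0\le n\le T-t}\ \sum_{s=t}^{t+n-1}\Big(1+\frac\kappa2-(1-\theta)\xi_s\Big)
=\max_{0\le n\le T-t}\Big(-\frac{\kappa n}2-(1-\theta)\Sigma_{t,n}\Big).
\]
Then $r_t\ge0$ and $r_T=0$. For $t<T$,
\begin{align}\label{e:queue}
(1-\theta)\xi_t-1\ge\frac\kappa2+r_{t+1}-r_t .
\end{align}
Lemma \ref{l:moments} with $p=24$ gives
\[
\BE r_t^4\le\sum_{n\ge1}\BE\big[\Sigma_{t,n}^4\I\{|\Sigma_{t,n}|\ge\kappa n/2\}\big]\le C\sum_{n\ge1}n^{-20}\,n^{18}<\infty .
\]
Hence $R_t:=(1+r_t)(1+|\xi_t|)^2$ is bounded in $L^2$, uniformly in $t$ and $T$.

Multiply \eqref{e:queue} by $\Lambda_{t+1}\ge0$ and sum by parts, using $\Lambda_0=r_T=0$. This yields
\begin{align}\label{e:parts}
\frac\kappa2\sum_{t<T}\Lambda_{t+1}\le\sum_{t<T}((1-\theta)\xi_t-1)\Lambda_{t+1}+\sum_{t<T}r_t(\Lambda_{t+1}-\Lambda_t).
\end{align}
Since $r_t\ge0$, we need only an upper bound on the increments of $\Lambda$. We claim that
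\begin{align}\label{e:incr}
\Lambda_{t+1}-\Lambda_t\le C(1+|\xi_t|)^2(1+|z_{t+1}|+b_{t+1}).
\end{align}
If $b_{t+1}<2$, this follows from \eqref{e:Lambda}. Suppose that $b_{t+1}\ge2$, and put $a:=(1+|\xi_t|)/(1-\theta)$. By \eqref{e:relax} and \eqref{e:busy}, we have $y_t\ge y_{t+1}-a$. By \eqref{e:z} and $J_t\ge0$, we have $z_t\le z_{t+1}+a$. Since $\phi$ is increasing, \eqref{e:phi} gives
\begin{align*}
\Lambda_{t+1}-\Lambda_t&\le\phi(y_{t+1})-\phi(y_{t+1}-a)+\phi(z_{t+1}+a)-\phi(z_{t+1})\\
&\le2a\big(|y_{t+1}|+|z_{t+1}|+a\big).
\end{align*}
This proves \eqref{e:incr}.

Put $M:=\sum_{t=0}^T\BE b_t^2$, which is finite. Take expectations in \eqref{e:parts}, and use \eqref{e:Lambda}, Lemma \ref{l:lyap} and \eqref{e:incr}. We obtain
\[
\frac\kappa4M\le C\sum_{t<T}\BE\big[R_t(1+|z_{t+1}|+b_{t+1})\big].
\]
By Lemmas \ref{l:decomp} and \ref{l:maxreg}, $\sum_{t=0}^T\BE z_t^2\le CM$. The Cauchy--Schwarz inequality now gives $M\le C\sqrt T(\sqrt T+\sqrt M)$, and hence $M\le CT$.
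\end{proof}

\begin{proof}[Proof of Theorem \ref{t:limit}]
By \eqref{e:xispec}, \eqref{e:gap} and $\psi_s\le C\mu$, the field $\xi_t$ has a continuous spectral density. This density is bounded uniformly in $t$ and equals $\BV[\eta_0(0)]$ at the origin.

(i) The pair $(\xi_t,z_t)$ is finitely dependent, so its spectral and cross-spectral densities are continuous. The multiplier of $\Delta$ vanishes at the origin. Hence $\eta_t=\xi_t+\Delta z_t$ has a continuous spectral density with the value $\BV[\eta_0(0)]$ at the origin. Now use Lemma \ref{l:embed} and \eqref{e:approxid}.

(ii) Proposition \ref{p:budget} and Lemmas \ref{l:decomp}, \ref{l:maxreg} and \ref{l:moments} show that
\begin{align}\label{e:L2}
\sup_T\frac1T\sum_{t<T}\BE\big[\eta_t^2+b_t^2+z_t^2\big]<\infty .
\end{align}
This gives tightness. Let $(\eta,b)$ be distributed according to a limit point. Its law is translation invariant. The transition operator maps bounded functions of finitely many sites to functions of the same kind, and these are continuous. The Krylov--Bogolyubov argument therefore shows that the law is a steady state. By \eqref{e:L2} and Fatou's lemma it is square-integrable. By uniform integrability, $\BE\eta=\gamma$.

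It remains to exclude a spectral atom at the origin. Let $f_\ell:=\ell^{-d}\I_{\{1,\ldots,\ell\}^d}$. Then $\sum_xf_\ell(x)^2=\ell^{-d}$ and $\sum_x|\Delta f_\ell(x)|\le C/\ell$. By \eqref{e:decomp} and the uniform bound on the spectral density of $\xi_t$,
\[
\BV[\eta_t(f_\ell)]\le C\ell^{-d}+C\ell^{-2}\,\BE z_t^2 .
\]
Average over $t<T$ and use \eqref{e:L2} and Fatou's lemma. This gives $\BV[\eta(f_\ell)]\le C(\ell^{-d}+\ell^{-2})$, which tends to zero as $\ell\to\infty$.
\end{proof}

\begin{remark}\rm
For $d=1$ a reciprocal emission consists of topplings of the abelian sandpile. For i.i.d.\ initial data of density below $1$, each site then topples only finitely often \cite{FMR09}. So on the line, the density $1$ approached in \eqref{e:density} as $\theta\to0$ cannot be lowered. For $d\ge2$ the active phase may extend below $1$, and we have no result there. We also do not prove that the steady state of a given density is unique.
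\end{remark}

\section{Reciprocal kicks in the continuum}\label{sec:cont}

The budget compensates for the time that a solitary particle spends waiting. If every particle is allowed to find a partner, then no memory is needed and the dimension plays no role.

Let $\Phi_0$ be a simple, stationary, locally square-integrable point process on $\R^d$ with intensity $\gamma>0$. Given $\Phi_t$, we pair its points in stages $j=0,1,\ldots$. In stage $j$, join two still unpaired points by an edge if their distance is at most $2^j$. Give the edges independent uniform labels, and pair the endpoints of each edge whose label is smaller than those of all adjacent edges. Delete the paired points and repeat with fresh labels. The graph is locally finite, so almost surely every edge eventually loses an endpoint.

The points left after stage $j$ are thus more than $2^j$ apart, and their intensity is at most $C2^{-jd}$. It follows that all points are paired. Moreover, the vector $D_t$ from the typical point of $\Phi_t$ to its partner satisfies
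\begin{align}\label{e:tail}
\BP(\|D_t\|>r)\le Cr^{-d},\qquad r\ge1,
\end{align}
where $C$ depends only on $d$ and $\gamma$. This is the packing argument used for the one-colour stable matching in \cite{HPPS09}.

To obtain $\Phi_{t+1}$, replace each pair $\{x,y\}$ by $\{x+G,\,y-G\}$, with an independent standard normal vector $G$ for each pair. The process $\Phi_{t+1}$ is again simple and stationary with intensity $\gamma$.

\begin{theorem}\label{t:cont}
Each $\Phi_t$ is locally square-integrable, and
\begin{align}\label{e:rec}
\hat\beta_{\Phi_{t+1}}(\md k)=e^{-\|k\|^2}\hat\beta_{\Phi_t}(\md k)
+\gamma\big(1-e^{-\|k\|^2}\big)\big(1-e^{-\|k\|^2}\BE\cos\langle k,D_t\rangle\big)\,\md k .
\end{align}
If $\Phi_0$ is a Poisson process, then $\sigma^2_{\Phi_t}=\gamma$ for every $t$. If $d\ge2$ and $\hat\beta_{\Phi_0}(\{0\})=0$, then
\begin{align}\label{e:contI}
\limsup_{t\to\infty}\BV[\Phi_t(B_r)]\le Cr^{d-1},\qquad r\ge1,
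\end{align}
where $C$ depends only on $d$ and $\gamma$. In this case every limit point of $(\Phi_t)$ in distribution has intensity $\gamma$ and is of class I.
\end{theorem}
\begin{proof}
Let $f$ be bounded with bounded support, and put $\bar f(x):=\BE f(x+G)$. Given $\Phi_t$ and the pairing, $\Phi_{t+1}(f)$ is a sum of independent terms with total mean $\Phi_t(\bar f)$. The function $\bar f$ is a Schwartz function, and the variance of $\Phi_t(\bar f)$ gives the first term in \eqref{e:rec}. By the refined Campbell theorem, the expected conditional variance is
\[
\frac\gamma2\,\BE\int\BV\big[f(x+G)+f(x+D_t-G)\mid D_t\big]\,\md x ,
\]
where $G$ is independent of $D_t$. Put $\rho:=e^{-\|k\|^2/2}$. By Plancherel's theorem, this contributes the spectral density
\begin{align*}
\frac\gamma2\,\BE\Big|\big(e^{i\langle k,G\rangle}-\rho\big)+e^{i\langle k,D_t\rangle}\big(e^{-i\langle k,G\rangle}-\rho\big)\Big|^2
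=\gamma\big(1-\rho^2+(\rho^4-\rho^2)\,\BE\cos\langle k,D_t\rangle\big).
\end{align*}
This proves \eqref{e:rec}, and local square-integrability follows by induction.

Iterating \eqref{e:rec} gives $\hat\beta_{\Phi_t}=\rho^{2t}\cdot\hat\beta_{\Phi_0}+\gamma s_t\cdot\lambda_d$, where
\[
s_t(k):=(1-\rho^2)\sum_{u<t}\rho^{2(t-1-u)}\big(1-\rho^2\,\BE\cos\langle k,D_u\rangle\big).
\]
The function $s_t$ is continuous and bounded by $2$, and $s_t(0)=0$. The statement on the Poisson process now follows from \eqref{e:approxid}.

For $d\ge2$, \eqref{e:tail} gives $\sup_u\BE\|D_u\|^{3/2}\le C$. Since $1-\cos v\le2|v|^{3/2}$, and since the weights $(1-\rho^2)\rho^{2(t-1-u)}$ have sum at most one, we get
\[
s_t(k)\le C\min\{1,\|k\|^{3/2}\}.
\]
By \eqref{e:ball}, the contribution of $s_t$ to $\BV[\Phi_t(B_r)]$ is at most $Cr^{d-1}$. If $\hat\beta_{\Phi_0}(\{0\})=0$, then the contribution of $\rho^{2t}\cdot\hat\beta_{\Phi_0}$ tends to zero as $t\to\infty$, by dominated convergence. This proves \eqref{e:contI}.

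The sequence $(\Phi_t)$ is tight because its intensity is constant. A limit point is stationary, so almost surely it has no points on the boundary of $B_r$. Hence $\Phi_t(B_r)$ converges in distribution along the corresponding subsequence. By \eqref{e:contI} the means converge as well, and Fatou's lemma transfers the variance bound to the limit.
\end{proof}

\begin{remark}\rm
By \eqref{e:rec}, a steady state of this dynamics with no spectral atom at the origin has the structure factor $1-e^{-\|k\|^2}\BE\cos\langle k,D\rangle$. For $d\ge3$, \eqref{e:tail} shows that this is of exact order $\|k\|^2$. The formula resembles that of the hyperuniformerer in \cite[Section 4.2]{KLLY25}, with the fair partition replaced by a pairing that the dynamics renews in every step.
\end{remark}

\end{document}
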